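\documentclass[amsmath,amssymb]{revtex4}
\newcommand{\s}{{\rm s}}
\newcommand{\lb}{{\rm l}}
\newcommand{\RN}{R_{\rm N}}

\begin{document}

\title{Phase transition and microstructures of self-dual Lovelock-AdS black holes:\\ a classification of equal-curvature coexistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine which charged Lovelock-AdS black holes have the same normalized Ruppeiner curvature on both sides of a first-order phase transition. This property was previously found for the five-dimensional Gauss-Bonnet black hole. We derive an exact formula for the jump of the curvature. It shows that the jump vanishes along a coexistence curve if and only if the tangents to the entropy-volume curve at the two phases meet at a fixed volume. We then solve this condition for every dimension and Lovelock order, at fixed charge and at fixed potential. Apart from local stability, the only assumption is that the entropy has no inflection point between the phases, which is automatic for spherical horizons with non-negative couplings. There is exactly one family of solutions in each odd dimension $d\geq5$. Its couplings are given by binomial coefficients, and its equation of state is self-dual under an inversion of the horizon radius. For positive couplings we obtain the coexistence curve and the curvature in closed form. The critical constant is $-\frac18$ for the charged members and $-\frac{1}{2(d-3)^2}$ for the neutral ones.
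\end{abstract}

\maketitle

\section{Introduction}

Black holes in anti-de Sitter (AdS) space undergo phase transitions much as ordinary matter does. The first examples were the Hawking-Page transition \cite{HP} and the small-large transition of charged black holes \cite{Chamblin}. Once the cosmological constant is read as a pressure \cite{Kastor}, the latter becomes a close analogue of the liquid-gas transition \cite{KM}. Lovelock gravity adds reentrant transitions, isolated critical points and multicritical points \cite{Frassino,Dolan,WuMann}.

The Ruppeiner geometry \cite{Ruppeiner} is a common probe of the microstructures behind these transitions. Empirically, a negative scalar curvature signals attraction and a positive one signals repulsion. For static black holes the heat capacity at constant volume vanishes, and one works with the normalized curvature $\RN$ of Ref.~\cite{WLM}. For fluids, it has been argued that coexisting phases have equal curvatures near the critical point, and this equality has been proposed as a substitute for the Maxwell construction \cite{Rcross}. The two prescriptions generally give different curves.

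Five-dimensional Gauss-Bonnet (GB) gravity is an exception. Its neutral black holes coexist at radii with a constant product, and the coexistence curve is known exactly \cite{XuXu,MoLi}. Wei and Liu found that the two phases have the same $\RN$ at every temperature \cite{WL5}. Zhou, Liu and Wei extended this to charged black holes at fixed potential, obtained the critical constant $-\frac18$, and asked what happens in other dimensions \cite{ZLW}. At fixed potential, higher-dimensional GB black holes have no small-large transition \cite{Zou}. At fixed charge, the examples studied so far have unequal curvatures \cite{WLd,WLtriple}. More recently, Cui and Fan used the involution that exchanges coexisting radii to solve several coexistence curves, including those of charged Einstein black holes in all dimensions and of the five-dimensional GB black hole \cite{CuiFan}. To our knowledge, no criterion for the equality of the curvatures has been given, and no second Lovelock example is known.

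Here we supply the criterion and solve it for Lovelock-Maxwell gravity with arbitrary real couplings. The equality holds only for one self-dual family in each odd dimension $d\geq 5$, and the black hole of Refs.~\cite{WL5,ZLW} is the first of these. We also solve the phase diagram of these families. For $d\geq7$ they show two effects absent in five dimensions: the critical constant can differ from $-\frac18$, and the coexisting black holes can have lower free energy than thermal AdS.

The paper is arranged as follows. Section~\ref{thermo} collects the thermodynamic quantities. In Sec.~\ref{phase}, we construct the self-dual black holes and find their coexistence curves and critical exponents. In Sec.~\ref{geometry}, we derive the jump formula, prove the classification, and evaluate the curvature. Section~\ref{conclusions} contains the conclusions. We set $\hbar$, $k_B$, Newton's constant and the speed of light to one.

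\section{Thermodynamics of charged Lovelock-AdS black holes}
\label{thermo}

We use the conventions of Ref.~\cite{Frassino}, from which Eqs.~(\ref{action})--(\ref{SV}) are taken. In $d\geq4$ dimensions the action is
\begin{equation}
I=\frac{1}{16\pi}\int d^dx\sqrt{-g}\left(\sum_{k=0}^{K}\hat\alpha_k\mathcal L^{(k)}-4\pi F_{\mu\nu}F^{\mu\nu}\right),\label{action}
\end{equation}
where $\mathcal L^{(k)}$ are the Euler densities, $\hat\alpha_0=16\pi P$ and $\hat\alpha_1=1$. Throughout,
\begin{equation}
n=d-2,\qquad N=d-1,\qquad 2K\leq N .
\end{equation}
The rescaled couplings are $\alpha_0=16\pi P/(nN)$, $\alpha_1=1$ and $\alpha_k=\hat\alpha_k\prod_{j=3}^{2k}(d-j)$ for $k\geq 2$, with $\alpha_K\neq0$. The static solutions are $ds^2=-fdt^2+d\varrho^2/f+\varrho^2d\Sigma_\kappa^2$, where $d\Sigma_\kappa^2$ has curvature $\kappa=0,\pm1$ and volume $\Omega$, and
\begin{equation}
\sum_{k=0}^K\alpha_k\left(\frac{\kappa-f}{\varrho^2}\right)^k=\frac{16\pi M}{n\Omega\varrho^{N}}-\frac{q^2}{\varrho^{2n}},\qquad q^2=\frac{8\pi Q^2}{n(n-1)}.\label{field}
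\end{equation}
In terms of the horizon radius $r$, the mass, potential, entropy and thermodynamic volume are
\begin{align}
M&=\frac{n\Omega}{16\pi}\left(\sum_{k=0}^K\alpha_k\kappa^kr^{N-2k}+q^2r^{2-N}\right),&\Phi&=\frac{\Omega Q}{(n-1)r^{n-1}},\\
S&=\frac{n\Omega}{4}\sum_{k=1}^K\frac{k\kappa^{k-1}\alpha_k}{d-2k}\,r^{d-2k},&V&=\frac{\Omega r^N}{N}.\label{SV}
\end{align}
They obey $dM=TdS+VdP+\Phi dQ$. For $\kappa=0$ the higher couplings drop out of these quantities, and we then put $K=1$.

The Gibbs free energy is $M-TS$ at fixed $Q$ and $M-TS-\Phi Q$ at fixed $\Phi$. Both can be written as
\begin{equation}
G=U-TS+PV,\qquad U=\frac{n\Omega}{16\pi}\left(\sum_{k=1}^K\alpha_k\kappa^kr^{N-2k}-\phi\, r^{N-2}+q^2r^{2-N}\right).\label{G}
\end{equation}
At fixed $Q$ one sets $\phi=0$. At fixed $\Phi$ one drops the $q^2$ term, which we indicate by $q=0$, and sets
\begin{equation}
\phi=\frac{\Phi^2}{\Phi_*^2},\qquad \Phi_*^2=\frac{n\Omega^2}{8\pi(n-1)}.
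\end{equation}
In the normalization of Ref.~\cite{ZLW}, $\phi=64\Phi^2/3\pi^2$. A neutral black hole has $q=\phi=0$ and belongs to both ensembles.

The condition $\partial_rG=0$ is the equation of state
\begin{equation}
P=Ta-b,\qquad a=\frac{dS}{dV}=\sum_ja_jr^{-j},\qquad b=\frac{dU}{dV}=\sum_jb_jr^{-j}.\label{eos}
\end{equation}
With $g_k=\kappa^{k-1}\alpha_k$, the coefficients are
\begin{align}
a_{2k-1}&=\frac n4\,kg_k\quad(1\leq k\leq K),& b_{2k}&=\frac{n\kappa}{16\pi}(N-2k)g_k\quad(2\leq k\leq K),\nonumber\\
b_2&=\frac{n}{16\pi}(N-2)(\kappa-\phi),& b_{2n}&=-\frac{n}{16\pi}(N-2)q^2,\label{coeff}
\end{align}
and all others vanish. Note that $2n>N$ and $a_N=b_N=0$. Denoting a volume derivative by a subscript $V$, we can write the spinodal temperature as
\begin{equation}
T_{\rm sp}=\frac{b_V}{a_V}=\frac{\sum_jjb_jr^{-j}}{\sum_jja_jr^{-j}}.\label{Tsp}
\end{equation}

\section{Equal area law and phase diagram}
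\label{phase}

Two black holes with radii $r_\s<r_\lb$ coexist when
\begin{equation}
P=Ta_\s-b_\s=Ta_\lb-b_\lb,\qquad \Delta U-T\Delta S+P\Delta V=0,\label{maxwell}
\end{equation}
where $\Delta V=V_\lb-V_\s$, and similarly for $U$ and $S$. Equivalently, $\int dP$ and $\int VdP$ both vanish along the isotherm from one phase to the other.

By a \emph{regular arc} we mean a continuous family of solutions of Eq.~(\ref{maxwell}), on an open interval of positive temperatures, with two properties:
\begin{itemize}
\item Both phases are locally stable, $(\partial_VP)_T<0$.
\item The function $a_V=d^2S/dV^2$ has no zero in $[V_\s,V_\lb]$.
\end{itemize}
The second property is automatic for $\kappa=0$, and for $\kappa=1$ with all $\alpha_k\geq0$. In the remaining cases it holds near any critical point at which $\partial_T\partial_VP\neq0$. The Jacobian of Eq.~(\ref{maxwell}) with respect to $(V_\s,V_\lb,P)$ is, up to sign, $(\partial_VP)_\s(\partial_VP)_\lb\Delta V$. It does not vanish, so a regular arc is analytic in $T$.

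\subsection{Self-dual black holes}

We call the equation of state \emph{self-dual} if there is a length $r_0>0$ such that, for every integer $j$,
\begin{equation}
\frac{ja_j}{r_0^{j}}=\frac{(N-j)a_{N-j}}{r_0^{N-j}},\qquad \frac{jb_j}{r_0^{j}}=\frac{(N-j)b_{N-j}}{r_0^{N-j}}.\label{dual}
\end{equation}
This says that $V^{3/2}(\partial_VP)_T$ is invariant under $r\to r_0^2/r$ at every temperature. By Eq.~(\ref{Tsp}), $T_{\rm sp}$ is then invariant as well.

These conditions can be solved completely. The one for $b_{2n}$ gives $q=0$. The one for $a_1\neq0$ requires $a_{N-1}\neq0$. Hence $N=2K$, $K\geq2$, $\kappa=\pm1$ and $g_K=r_0^{2K-2}/\binom N2$. Put $\gamma_1=c\equiv1-\kappa\phi$, and $\gamma_k=g_kr_0^{2-2k}$ for $2\leq k\leq K-1$. The remaining conditions are
\begin{align}
k(2k-1)\gamma_k&=(K+1-k)(2K+1-2k)\gamma_{K+1-k}&&(2\leq k\leq K-1),\label{c1}\\
\gamma_k&=\gamma_{K-k}&&(1\leq k\leq K-1).\label{c2}
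\end{align}
Substituting the second into the first gives
\begin{equation}
2k(2k-1)\gamma_k=(N-2k+2)(N-2k+1)\gamma_{k-1},
\end{equation}
so that $\gamma_k=c\binom N{2k}/\binom N2$. Conversely, these values obey Eq.~(\ref{c2}). They also obey Eq.~(\ref{c1}), because $k(2k-1)\binom N{2k}=\binom N2\binom{N-2}{2k-2}$.

If $\kappa=-1$, then $c\geq1$, all $a_j\geq0$ and all $b_j\leq0$. The isotherms are monotonic and no phases coexist. We are left with
\begin{equation}
\boxed{\begin{gathered}
d=2K+1\geq5,\qquad \kappa=1,\qquad q=0,\qquad c=1-\Phi^2/\Phi_*^2,\\
\alpha_k=c\,\frac{\binom N{2k}}{\binom N2}\,r_0^{2k-2}\quad(2\leq k\leq K-1),\qquad \alpha_K=\frac{r_0^{2K-2}}{\binom N2}.
\end{gathered}}\label{family}
\end{equation}
For $d=5$ this only says $r_0^2=6\alpha_2$, and $\Phi$ is free. For $d=7$ it says $\alpha_2=cr_0^2$ and $15\alpha_3=r_0^4$. This tuning is different from the one that produces the isolated critical points of hyperbolic black holes \cite{Dolan}, which involves $\binom Kk$.

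In the rest of this section we take $0<c\leq1$, so that all couplings are positive. This is the only range with non-negative couplings and a transition. Indeed, $c=0$ gives $b\equiv0$, while $c<0$ gives monotonic isotherms for $d=5$ and $\alpha_2<0$ for $d\geq7$.

\subsection{Coexistence curve and equal area law}

Let us introduce
\begin{equation}
x=\frac{r_0}{r}=e^{-\theta},\qquad \tau=2\pi r_0T,\qquad p=8\pi r_0^2P,
\end{equation}
together with the even and odd parts of $(1+x)^j$,
\begin{equation}
E_j(x)=\frac{(1+x)^j+(1-x)^j}{2},\qquad O_j(x)=\frac{(1+x)^j-(1-x)^j}{2}.
\end{equation}
For the couplings (\ref{family}), the sums in Eq.~(\ref{eos}) give
\begin{equation}
p=\tau A(x)-B(x),\qquad A=cO_n+(1-c)(nx+x^n),\qquad B=c(E_n-1).\label{eos2}
\end{equation}
The spinodal curve is
\begin{equation}
\tau_{\rm sp}=\frac{B'}{A'}=\frac{cO_{n-1}}{cE_{n-1}+(1-c)(1+x^{n-1})}.\label{tsp2}
\end{equation}
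To see its shape, set $y=\tanh(\theta/2)$ and recall that $n-1=2K-2$. Then
\begin{equation}
\frac1{\tau_{\rm sp}}=\frac{1+y^{n-1}}{1-y^{n-1}}+\frac{2(1-c)}{c}\left[\sum_{j\ {\rm odd}}\binom{n-1}{j}\frac{\cosh\big((j-K+1)\theta\big)}{\cosh\big((K-1)\theta\big)}\right]^{-1}.\label{shape}
\end{equation}
Every term in the sum has $|j-K+1|<K-1$. It therefore decreases strictly with $|\theta|$ and has a quadratic maximum at $\theta=0$. It follows that $\tau_{\rm sp}$ is positive and even in $\theta$, and decreases strictly to zero as $|\theta|$ grows. There is a single critical point,
\begin{equation}
r_c=r_0,\qquad \tau_c=\frac{c}{c+2^{3-n}(1-c)},\qquad p_c=c+(n-3)(1-c)\tau_c.\label{crit}
\end{equation}

Now we apply the equal area law. The function $w=x^{1-K}A'(x)$ is positive and even in $\theta$. Along an isotherm,
\begin{equation}
dp=-e^{-K\theta}w\,(\tau-\tau_{\rm sp})\,d\theta,\qquad V\,dp=-V_c\,e^{K\theta}w\,(\tau-\tau_{\rm sp})\,d\theta.\label{forms}
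\end{equation}
On a symmetric interval $[-\theta,\theta]$ we therefore have $\int Vdp=V_c\int dp$. The two coexistence conditions reduce to the single condition
\begin{equation}
\tau(\theta)=\frac{\int_0^\theta\tau_{\rm sp}(\theta')\,w(\theta')\cosh(K\theta')\,d\theta'}{\int_0^\theta w(\theta')\cosh(K\theta')\,d\theta'}.\label{average}
\end{equation}
This is an average of a decreasing function, with a weight of infinite total mass. Thus $\tau(\theta)>\tau_{\rm sp}(\theta)$ for $\theta>0$, and $\tau(\theta)$ decreases strictly from $\tau_c$ to zero. In particular, both phases are locally stable.

There are no other transitions between black holes. For $\tau\geq\tau_c$ the isotherm is monotonic. For $\tau<\tau_c$ it has exactly two stable branches, and the difference of their free energies has derivative $\Delta V>0$ with respect to $P$, so it vanishes only once. The coexistence pressure is positive, because $p$ decreases to zero along the large branch. Since $\partial_VG=P-(Ta-b)$ has the sign pattern $-,+,-,+$, the two phases are the global minima of $G$ among black holes.

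The equality of the pressures now gives $\tau=[B(1/x)-B(x)]/[A(1/x)-A(x)]$. With $r_\s=r_0x$, $r_\lb=r_0/x$ and $0<x<1$, the whole coexistence curve is
\begin{equation}
\tau=\frac{c\,(O_n-x^nE_n)}{c\,(E_n-x^nO_n)+(1-c)(1+nx^{n-1}-nx^{n+1}-x^{2n})},\qquad p=\tau A(x)-B(x).\label{coex}
\end{equation}
In terms of $\xi=x+1/x$, the first two cases are
\begin{align}
d=5:&\quad\tau=\frac{3c\xi}{\xi^2+2},\qquad p=\frac{6c}{\xi^2+2},\\
d=7:&\quad\tau=\frac{5c\xi^3}{D},\qquad p=\frac{5c(3\xi^2+6-10c)}{D},\qquad D=\xi^4+(10c-3)\xi^2+6-10c.\label{seven}
\end{align}
The first line reproduces the curve of Refs.~\cite{XuXu,ZLW}.

The duality also fixes the free energy at the transition. With $u=r/r_0$, Eq.~(\ref{G}) becomes
\begin{equation}
\frac{8\pi N}{\Omega r_0^{d-3}}\,G=1-p+\mathcal G(u),
\end{equation}
where
\begin{equation}
\mathcal G(u)=(p-c)(1+u^N)+cE_N(u)-\tau\left[cO_N(u)+(1-c)N(u+u^{N-1})\right].
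\end{equation}
This polynomial obeys $\mathcal G(u)=u^N\mathcal G(1/u)$. At coexistence it takes equal values at $u$ and $1/u$ with $u\neq1$, so it vanishes there. Hence
\begin{equation}
G_{\rm coex}=\frac{\Omega r_0^{d-3}}{8\pi N}(1-p).
\end{equation}
Thermal AdS has $G=0$. In five dimensions $p\leq c\leq1$, so the coexisting black holes are never preferred to it. For $d\geq7$, Eq.~(\ref{crit}) gives $p_c-1=(1-c)[(n-3)\tau_c-1]$, which is positive for small nonzero $\Phi$. For $d=7$ it is positive exactly when $\frac15<c<1$. The part $1<p<p_c$ of the curve then lies below thermal AdS, and the three phases meet at $p=1$. Triple points of this kind occur in other Lovelock theories as well \cite{WuMann}.

Lovelock theories have a maximal pressure \cite{Frassino}, so we should check that these states are AdS black holes. Let $h(\psi)=\sum_{k\geq1}\alpha_k\psi^k$. The vacuum equation $h(-\eta^2/r_0^2)=-\alpha_0$ reads
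\begin{equation}
c\left[{\rm Re}\,(1+i\eta)^N-1\right]+(1-c)\left[-\tbinom N2\eta^2+(-1)^K\eta^N\right]=-p.
\end{equation}
Both brackets decrease strictly on $0<\eta<\tan(\pi/n)$. At the right end the first equals $-1-\sec^n(\pi/n)$. The second equals $-9$ for $n=3$ and is less than $1-\pi^2/2$ for $n\geq5$. For $0<p\leq2$ there is thus a root $\psi_\infty<0$ with $h'>0$ on $[\psi_\infty,\infty)$. The right side of Eq.~(\ref{field}) is positive for $\varrho\geq r$, so this branch defines a smooth exterior that approaches AdS. It has no further horizon, because $M(r)$ is convex at fixed $Q$ and increasing where $T>0$. The range $p\leq2$ covers the entire coexistence curve for $d=5$ and $d=7$, and in higher dimensions whenever $(d-6)\phi\leq1$. Outside this range the maximal pressure may cut the curve short.

\subsection{Critical exponent}

Near the critical point, Eq.~(\ref{shape}) gives $\tau_{\rm sp}=\tau_c[1-\lambda\theta^\ell+\mathcal O(\theta^{\ell+2})]$, where $\lambda>0$ and
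\begin{equation}
\ell=\begin{cases}2,&0<c<1,\\ d-3,&c=1.\end{cases}\label{ell}
\end{equation}
Let $\tilde T=T/T_c$. Inserting this expansion in Eq.~(\ref{average}), we find along the coexistence curve
\begin{equation}
1-\tilde T=\frac{\lambda\theta^\ell}{\ell+1}\left[1+\mathcal O(\theta^2)\right],\qquad \tau-\tau_{\rm sp}=\ell\,\tau_c(1-\tilde T)\left[1+\mathcal O(\theta^2)\right].\label{near}
\end{equation}
Since $\Delta V=2V_c\sinh N\theta$, the order parameter exponent is $\beta=1/\ell$. Equation~(\ref{forms}) gives the other two, $\gamma=1$ and $\delta=\ell+1$.

The charged members therefore have the usual mean field exponents. For the neutral members $\lambda=2^{1-\ell}$, the critical isotherm is exactly $p=1+(x-1)^{d-2}$, and
\begin{equation}
\frac{\Delta V}{V_c}\simeq4(d-1)\left[\frac{d-2}{2}\,(1-\tilde T)\right]^{1/(d-3)}.
\end{equation}
For $d=5$ this is the known $8\sqrt6\,(1-\tilde T)^{1/2}$ \cite{WL5,ZLW}. The pair $\beta=\frac14$, $\delta=5$ has already been found for seven-dimensional Lovelock black holes \cite{WYW}. The family (\ref{family}) realizes $\beta=1/(d-3)$ and $\delta=d-2$ in every odd dimension, with an exact coexistence curve.

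\section{Ruppeiner geometry}
\label{geometry}

With $T$ and $V$ as the fluctuating variables, the Ruppeiner line element is $C_VdT^2/T^2-(\partial_VP)_TdV^2/T$. Following Refs.~\cite{WLM,ZLW}, we treat $C_V$ as a constant and define $\RN=C_VR$, which stays finite as $C_V\to0$. For an equation of state linear in $T$, it is \cite{WLtriple}
\begin{equation}
\RN=\frac{1-X^2}{2},\qquad X=\frac{Ta_V}{(\partial_VP)_T}=\frac{T}{T-T_{\rm sp}}.\label{RN}
\end{equation}
On a regular arc $X_\s$ and $X_\lb$ have the same sign. The two curvatures are therefore equal exactly when $X_\s=X_\lb$.

\subsection{Jump of the scalar curvature}

This subsection uses only the form $P=Ta(V)-b(V)$, so it also applies to the van der Waals fluid. Consider a regular arc, and put $m=\Delta S/\Delta V$. Since $a$ is strictly monotonic on $[V_\s,V_\lb]$, its mean value $m$ lies strictly between $a_\s$ and $a_\lb$.

Differentiating the last condition in Eq.~(\ref{maxwell}) gives the Clapeyron equation $dP=m\,dT$. The other two conditions then give $(\partial_VP)_i\,dV_i=(m-a_i)dT$ for $i=\s,\lb$. In particular, both radii are strictly monotonic in $T$, and
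\begin{equation}
T\frac{da_i}{dT}=X_i(m-a_i).\label{da}
\end{equation}

Now draw the tangents to the curve $S(V)$ at the two phases, and let $V_*$ be the volume at which they meet:
\begin{equation}
S_\s+(V_*-V_\s)a_\s=S_\lb+(V_*-V_\lb)a_\lb.\label{Vstar}
\end{equation}
Solving this equation gives
\begin{equation}
V_*-V_\s=\frac{m-a_\lb}{a_\s-a_\lb}\Delta V>0,\qquad V_\lb-V_*=\frac{a_\s-m}{a_\s-a_\lb}\Delta V>0.\label{lever}
\end{equation}
When Eq.~(\ref{Vstar}) is differentiated along the arc, the terms $dS_i-a_idV_i$ cancel and leave
\begin{equation}
(a_\s-a_\lb)\,dV_*=(V_*-V_\lb)\,da_\lb-(V_*-V_\s)\,da_\s.
\end{equation}
Using Eqs.~(\ref{da}) and (\ref{lever}), we arrive at the jump formula
\begin{equation}
\boxed{X_\s-X_\lb=\left(\frac1{V_*-V_\s}+\frac1{V_\lb-V_*}\right)T\frac{dV_*}{dT}.}\label{jump}
\end{equation}
For $a_V<0$ the left side is $\sqrt{1-2R_{{\rm N},\s}}-\sqrt{1-2R_{{\rm N},\lb}}$.

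Thus \emph{the curvatures agree along a regular arc if and only if $V_*$ is constant on it}. For equations of state of this form with constant $C_V$, this is the exact condition for the rule of Ref.~\cite{Rcross} to hold on the Maxwell curve.

\subsection{Black holes with equal curvatures}

We can now state the main result.

\medskip
\noindent\textbf{Theorem.} \emph{Consider the black holes of Sec.~\ref{thermo} with any $d\geq4$, any $\kappa$ and any real couplings, at fixed $Q$ or fixed $\Phi$. The two phases have the same $\RN$ throughout a regular arc if and only if Eq.~(\ref{family}) holds for some $r_0>0$ and $r_\s r_\lb=r_0^2$ on the arc. On any other regular arc the curvatures can agree only at isolated temperatures.}

\emph{In particular, spherical black holes with non-negative couplings have a transition with equal curvatures on an interval of temperatures if and only if Eq.~(\ref{family}) holds with $0<c\leq1$. The equality then holds on the whole coexistence curve.}
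\medskip

Sufficiency follows from Eq.~(\ref{RN}) and the invariance of $T_{\rm sp}$ under $r\to r_0^2/r$. The statement on isolated temperatures follows from the first statement by analyticity. The second paragraph follows from the first and Sec.~\ref{phase}. It remains to prove necessity, which we do in four steps.

\medskip
\emph{Step 1: two Laurent polynomials take equal values in the two phases.} By Eq.~(\ref{jump}), $V_*$ is a positive constant, which we write as $\Omega v/N$. Define
\begin{equation}
W(r)=S+(V_*-V)a,\qquad Y(r)=U+(V_*-V)b.
\end{equation}
Equation~(\ref{Vstar}) says that $W(r_\s)=W(r_\lb)$. In either phase the equation of state gives $G=Y-TW+PV_*$. Since $G_\s=G_\lb$, we also have $Y(r_\s)=Y(r_\lb)$. Dropping a factor $\Omega/N$ and an additive constant in $Y$,
\begin{equation}
W=\sum_ja_j\left(\frac{j\,r^{N-j}}{N-j}+\frac{v}{r^j}\right),\qquad Y=\sum_jb_j\left(\frac{j\,r^{N-j}}{N-j}+\frac{v}{r^j}\right).\label{WY}
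\end{equation}
The function $b$ is not identically zero, because $b_\s-b_\lb=T(a_\s-a_\lb)\neq0$. Let $J\geq2$ be the largest index with $b_J\neq0$. As functions of complex $r$, $W$ and $Y$ have poles only at $0$ and $\infty$. The poles of $W$ have order $2K-1$ at $0$ and $N-1$ at $\infty$. The function $Y$ has a pole of order $J$ at $0$ and grows at most like $r^{N-2}$ at $\infty$.

\medskip
\emph{Step 2: $q=0$ and $d=2K+1$.} We use L\"uroth's theorem \cite{vdW}, in a way that is standard for decomposing rational functions. It states that every field lying between $\mathbb C$ and $\mathbb C(r)$ and larger than $\mathbb C$ is generated by one rational function. Hence there is a rational function $z(r)$ such that
\begin{equation}
W=F(z),\qquad Y=H(z),
\end{equation}
with $F$ and $H$ rational, while $z$ is itself a rational function of $W$ and $Y$. The denominator of this last expression vanishes at only finitely many radii. Therefore $z(r_\s)=z(r_\lb)$ at all but finitely many temperatures, and by continuity at all of them.

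After a M\"obius transformation of $z$ we may assume $z(\infty)=\infty$. Then $F(\infty)=\infty$, so $z$ has no poles other than $\infty$ and possibly $0$. Suppose that $z_0=z(0)$ were finite. It would be a pole of $F$, so the polynomial $z-z_0$ could vanish only at $r=0$ and would be a monomial. A monomial is injective for $r>0$, which contradicts $r_\s\neq r_\lb$.

So $z$ is a Laurent polynomial, with poles of orders $e\geq1$ at $\infty$ and $e'\geq1$ at $0$. It takes every finite value at some finite nonzero $r$, where $W$ and $Y$ are finite. Thus $F$ and $H$ are polynomials, say of degrees $L$ and $L'\geq1$. Comparing the orders of the poles,
\begin{equation}
Le=N-1,\qquad L'e\leq N-2,\qquad Le'=2K-1,\qquad L'e'=J.\label{degrees}
\end{equation}
The first two relations give $L'<L$, and the last two then give $J<2K-1$. Since $J\geq2$, we have $K\geq2$ and hence $\kappa\neq0$. Moreover, $b_{2n}$ and $b_{2K}$ must vanish. By Eq.~(\ref{coeff}), this means $q=0$ and $N=2K$. Consequently $e'=e$.

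\medskip
\emph{Step 3: $e=1$.} If $b_2\neq0$, then $L'e=N-2$. So $e$ divides both $N-1$ and $N-2$, and $e=1$.

The exceptional value $\phi=\kappa$, for which $b_2=0$, needs a separate argument. Up to constant factors we now have
\begin{align}
W&=\sum_{k=1}^{K}kg_k\left(\frac{2k-1}{N-2k+1}\,r^{N-2k+1}+v\,r^{1-2k}\right),\\
Y&=\sum_{k=2}^{K-1}g_k\left(2k\,r^{N-2k}+v(N-2k)\,r^{-2k}\right).
\end{align}
Let $k_1$ and $k_2$ be the smallest and largest indices that actually occur in $Y$, and put $\sigma=2k_1-1$. Both poles of $Y$ have order $L'e$, so $N-2k_1=2k_2=L'e$. It follows that $k_1+k_2=K$, that $\sigma\leq K-1$, and that $e$ divides $\sigma=(L-L')e$.

Assume $e>1$. By an affine change of $z$, we can make its leading term $r^e$ and remove the term $z^{L-1}$ from $F$. Then
\begin{equation}
W=\frac{z^L}{N-1}\left[1+\mathcal O(z^{-2})\right].\label{root}
\end{equation}
The first correction to the leading power of $W$ has relative order $r^{-(\sigma-1)}$ at infinity and $r^{\sigma+1}$ at the origin. Taking the $L$th root of Eq.~(\ref{root}) at both ends, we see that a power $r^i$ with $|i|<e$ can occur in $z$ only if
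\begin{equation}
e-i\geq\sigma-1,\qquad e+i\geq\sigma+1.
\end{equation}
Since $e$ divides $\sigma$, these inequalities force $e=\sigma$ and $i=1$. At least one such power must occur. Otherwise $W$ would be a function of $r^e$, and $e$ would divide $\sigma-1$ as well as $\sigma$. Hence
\begin{equation}
z=r^e+\mu r+\nu r^{-e},\qquad\mu\neq0,\qquad e=\sigma,\qquad L'=L-1\geq1.
\end{equation}
At infinity we therefore have
\begin{align}
W&=\frac{r^{N-1}}{N-1}\left[(1+\mu r^{1-e})^L+\mathcal O(r^{-2e})\right],\\
Y&=2k_1g_{k_1}r^{N-1-e}\left[1+(L-1)\mu r^{1-e}+\mathcal O(r^{-e})\right].
\end{align}
We compare the coefficients of $r^{N-e}$ and $r^{N-2e+1}$ in $W$, and of $r^{N-2e}$ in $Y$. Using $e\leq K-1$ and $Le=N-1$, we obtain
\begin{equation}
\frac{e\,k_1g_{k_1}}{N-e}=\frac\mu e,\qquad\frac{e(2e-1)g_e}{N-2e+1}=\frac{(L-1)\mu^2}{2e},\qquad e\,g_e=(L-1)\mu\,k_1g_{k_1}.
\end{equation}
Eliminating $g_{k_1}$ and $g_e$ leaves
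\begin{equation}
2(2e-1)(N-e)=e(N-2e+1).
\end{equation}
This is impossible, because $2(2e-1)>e$ and $N-e>N-2e+1>0$. So $e=1$ in this case too.

\medskip
\emph{Step 4: the equation of state is self-dual.} Up to an affine change, $z=r+\nu/r$. The equality $z(r_\s)=z(r_\lb)$ gives $r_\s r_\lb=\nu$, so $\nu=r_0^2$ for some $r_0>0$. Being polynomials in $z$, both $W$ and $Y$ are invariant under $r\to r_0^2/r$. Comparing the coefficients of $r^j$ and $r^{-j}$ in Eq.~(\ref{WY}) yields
\begin{equation}
\frac{(N-j)a_{N-j}}{r_0^{N-j}}=\frac{v}{r_0^N}\,\frac{ja_j}{r_0^j}\qquad(1\leq j\leq N-1),
\end{equation}
and the same relation for $b_j$. The cases $j=1$ and $j=N-1$ give $(v/r_0^N)^2=1$. Since $v>0$, we have $v=r_0^N$, and we recover Eq.~(\ref{dual}). We showed in Sec.~\ref{phase} that Eq.~(\ref{family}) is its only solution that allows coexistence. This completes the proof.

\medskip
The theorem has the following consequences for regular arcs.
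\begin{itemize}
\item The equality never holds along an arc in Einstein gravity, in an even dimension, or at fixed nonzero charge.
\item In GB gravity it holds only for $d=5$, at fixed potential or zero charge. This answers the question of Ref.~\cite{ZLW} for all $d\geq5$.
\item In third-order Lovelock gravity it holds only for $d=7$. Every such theory with $0<\alpha_2\leq\sqrt{15\alpha_3}$ has this property at exactly one value of $|\Phi|$, given by $\Phi^2/\Phi_*^2=1-\alpha_2/\sqrt{15\alpha_3}$.
\item For neutral black holes there is exactly one such theory in each odd dimension $d\geq5$, up to the length scale $r_0$.
\end{itemize}

\subsection{Scalar curvature along the coexistence curve}

Finally, we evaluate $\RN$ for the family (\ref{family}) with $0<c\leq1$. Every locally stable state has $\tau>\tau_{\rm sp}>0$, so $X>1$ and $\RN<0$. In the empirical reading of the curvature, attraction dominates in all stable and metastable states.

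The common value on the two coexisting branches is $\RN=\frac12[1-\tau^2/(\tau-\tau_{\rm sp})^2]$, with $\tau$ and $\tau_{\rm sp}$ given by Eqs.~(\ref{coex}) and (\ref{tsp2}). For example,
\begin{equation}
X=\frac{3\xi^2}{\xi^2-4}\quad(d=5),\qquad X=\frac{5\xi^2(\xi^2+6c-2)}{(\xi^2-4)(\xi^2+6-10c)}\quad(d=7).
\end{equation}
At low temperature $\tau\simeq cnx$ and $\tau_{\rm sp}\simeq c(n-1)x$. Hence $X\to n$, and $\RN\to-(d-1)(d-3)/2$ independently of the potential.

Near the critical point, Eq.~(\ref{near}) gives $X\simeq1/[\ell(1-\tilde T)]$. The curvature always diverges with exponent 2, but its coefficient depends on the order (\ref{ell}) of the critical point:
\begin{equation}
\lim_{\tilde T\to1}\RN(1-\tilde T)^2=-\frac1{2\ell^2}=
\begin{cases}-\dfrac18,&0<|\Phi|<\Phi_*,\\[3mm]-\dfrac1{2(d-3)^2},&\Phi=0.\end{cases}
\end{equation}
The two values coincide only for $d=5$, which explains why the charge had no effect on this constant in Ref.~\cite{ZLW}. For the neutral black holes in seven and nine dimensions the constant is $-\frac1{32}$ and $-\frac1{72}$, respectively.

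\section{Conclusions}
\label{conclusions}

We have classified the Lovelock-AdS black holes whose normalized Ruppeiner curvature is continuous across a first-order transition. The jump formula (\ref{jump}) turns this property into the constancy of a single volume $V_*$. L\"uroth's theorem then shows that $V_*$ can be constant only if the equation of state is self-dual under $r\to r_0^2/r$. The self-dual black holes with a transition form the families (\ref{family}), one in each odd dimension $d\geq5$. The five-dimensional GB result is therefore the consequence of a symmetry, and it extends to higher dimensions only if the Lovelock order is raised as well.

For positive couplings we obtained the coexistence curve, the free energy on it and the curvature in closed form. The curvature is negative in every locally stable state. The neutral members have $\beta=1/(d-3)$ and the critical constant $-1/[2(d-3)^2]$. For $d\geq7$ and small nonzero potential, part of the coexistence curve is also preferred to thermal AdS.

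The classification does not cover arcs on which $d^2S/dV^2$ vanishes between the two phases. Such arcs require a hyperbolic horizon or a negative coupling. We have also not examined the dynamical stability of these black holes or holographic bounds on their couplings. Since Eq.~(\ref{jump}) holds for any equation of state linear in the temperature, the same question can next be studied in quasi-topological gravity and with nonlinear electrodynamics.

\begin{thebibliography}{99}

\bibitem{HP} S. W. Hawking and D. N. Page, {\em Thermodynamics of black holes in anti-de Sitter space}, Commun. Math. Phys. \textbf{87}, 577 (1983).

\bibitem{Chamblin} A. Chamblin, R. Emparan, C. V. Johnson, and R. C. Myers, {\em Charged AdS black holes and catastrophic holography}, Phys. Rev. D \textbf{60}, 064018 (1999), [arXiv:hep-th/9902170].

\bibitem{Kastor} D. Kastor, S. Ray, and J. Traschen, {\em Enthalpy and the mechanics of AdS black holes}, Class. Quant. Grav. \textbf{26}, 195011 (2009), [arXiv:0904.2765].

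\bibitem{KM} D. Kubiznak and R. B. Mann, {\em $P$-$V$ criticality of charged AdS black holes}, J. High Energy Phys. \textbf{07}, 033 (2012), [arXiv:1205.0559].

\bibitem{Frassino} A. M. Frassino, D. Kubiznak, R. B. Mann, and F. Simovic, {\em Multiple reentrant phase transitions and triple points in Lovelock thermodynamics}, J. High Energy Phys. \textbf{09}, 080 (2014), [arXiv:1406.7015].

\bibitem{Dolan} B. P. Dolan, A. Kostouki, D. Kubiznak, and R. B. Mann, {\em Isolated critical point from Lovelock gravity}, Class. Quant. Grav. \textbf{31}, 242001 (2014), [arXiv:1407.4783].

\bibitem{WuMann} J. Wu and R. B. Mann, {\em Multicritical phase transitions in Lovelock AdS black holes}, [arXiv:2212.08087].

\bibitem{Ruppeiner} G. Ruppeiner, {\em Riemannian geometry in thermodynamic fluctuation theory}, Rev. Mod. Phys. \textbf{67}, 605 (1995).

\bibitem{WLM} S.-W. Wei, Y.-X. Liu, and R. B. Mann, {\em Repulsive interactions and universal properties of charged anti-de Sitter black hole microstructures}, Phys. Rev. Lett. \textbf{123}, 071103 (2019), [arXiv:1906.10840].

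\bibitem{Rcross} G. Ruppeiner, A. Sahay, T. Sarkar, and G. Sengupta, {\em Thermodynamic geometry, phase transitions, and the Widom line}, [arXiv:1106.2270].

\bibitem{XuXu} H. Xu and Z.-M. Xu, {\em Maxwell's equal area law for Lovelock thermodynamics}, [arXiv:1510.06557].

\bibitem{MoLi} J.-X. Mo and G.-Q. Li, {\em Coexistence curves and molecule number densities of AdS black holes in the reduced parameter space}, [arXiv:1604.07931].

\bibitem{WL5} S.-W. Wei and Y.-X. Liu, {\em Intriguing microstructures of five-dimensional neutral Gauss-Bonnet AdS black hole}, Phys. Lett. B \textbf{803}, 135287 (2020), [arXiv:1910.04528].

\bibitem{ZLW} R. Zhou, Y.-X. Liu, and S.-W. Wei, {\em Phase transition and microstructures of five-dimensional charged Gauss-Bonnet-AdS black holes in the grand canonical ensemble}, [arXiv:2008.08301].

\bibitem{Zou} D.-C. Zou, Y. Liu, and B. Wang, {\em Critical behavior of charged Gauss-Bonnet AdS black holes in the grand canonical ensemble}, Phys. Rev. D \textbf{90}, 044063 (2014), [arXiv:1404.5194].

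\bibitem{WLd} S.-W. Wei and Y.-X. Liu, {\em Testing the microstructure of $d$-dimensional charged Gauss-Bonnet anti-de Sitter black holes}, [arXiv:2105.01295].

\bibitem{WLtriple} S.-W. Wei and Y.-X. Liu, {\em The microstructure and Ruppeiner geometry of charged anti-de Sitter black holes in Gauss-Bonnet gravity: from the critical point to the triple point}, [arXiv:2107.14523].

\bibitem{CuiFan} H.-M. Cui and Z.-Y. Fan, {\em Analytical approach to criticality of AdS black holes}, [arXiv:2506.20959].

\bibitem{WYW} S.-P. Wu, S.-J. Yang, and S.-W. Wei, {\em Extended thermodynamical topology of black hole}, [arXiv:2508.01614].

\bibitem{vdW} B. L. van der Waerden, {\em Algebra}, Vol. I (Springer, New York, 1991).

\end{thebibliography}
\end{document}
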